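\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{{\rm E}}
\newcommand{\rP}{{\rm P}}
\newcommand{\ii}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bx}{{\bf x}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\dn}{\,{\rm d}\mathsf n}

\title{A Three Moment Theorem, with necessary and sufficient conditions for the CLT for the spiked eigenvalues of high-dimensional general Fisher matrices}
\author{Claude}
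\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known central limit theorems for the spiked eigenvalues of a generalized Fisher matrix $S_1S_2^{-1}$ require tails $o(t^{-4})$ in both samples, together with a condition linking the population eigenvectors to the truncated fourth moments. We remove the eigenvector condition and determine which tails are needed. For arbitrary eigenvectors, the fluctuations are the eigenvalues of an explicit matrix of sample variances plus an asymptotically independent Gaussian matrix. For the largest spikes, the universal Gaussian limit holds in all delocalized models if and only if the numerator sample has tails $o(t^{-4})$ and the denominator sample has tails $o(t^{-3})$. Similar criteria cover the smallest spikes and spikes of arbitrary rank. If the eigenvalues are selected by location rather than by rank, then for smooth tails the exact condition is $o(t^{-3})$ in both samples. A counterexample shows that the smoothness cannot be omitted.
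\end{abstract}

\section{Introduction}

We study how the two population distributions affect the spiked eigenvalues of a high-dimensional Fisher matrix. These eigenvalues underlie Roy's test and many signal detection procedures. Let $S_1,S_2$ be the sample covariance matrices of two independent $p$-dimensional samples with population covariance matrices $\Sigma_1,\Sigma_2$ and sizes comparable to $p$. Write $x$ and $y$ for generic standardized entries of the two samples. A sufficiently isolated eigenvalue $\alpha$ of $\Sigma_1\Sigma_2^{-1}$ with multiplicity $m$ produces $m$ eigenvalues of $\bF=S_1S_2^{-1}$ near a deterministic point $\psi(\alpha)$. Our goal is to describe their fluctuations for arbitrary population eigenvectors, and to decide exactly when these fluctuations are universal.

The problem joins two lines of research. The first is universality under weak moment conditions. Ding and Yang (2018) showed that $t^4\rP(|x|>t)\to0$ characterizes the Tracy--Widom law for the largest eigenvalue of a sample covariance matrix. The smallest eigenvalue tolerates heavier tails (Tikhomirov, 2015; Bao, Lee and Xu, 2023). For regularly varying entries, Li, Pan, Xie and Zhou (2024) found the threshold $t^3\rP(|x|>t)\to0$ for linear spectral statistics of correlation matrices.

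The second line is the spiked model of Johnstone (2001). One-sample CLTs are given by Bai and Yao (2008), by Jiang and Bai (2021) under a fourth-order tail condition, and by Wang and Qin (2026) for separable models with all moments finite. For deformed Wigner matrices, Capitaine, Donati-Martin and F\'eral (2009) and Knowles and Yin (2014) split the fluctuations into a universal part and a part depending on the entries. Our expansion has the same form.

For Fisher matrices, Wang and Yao (2017) proved a CLT under a block structure and finite fourth moments. Jiang, Hu and Hou (2019) found $\psi$ for a general spectrum, and Xie, Zeng and Zhu (2020) treated a growing number of divergent spikes. Our starting point is Theorem 3.1 of Jiang, Hou and Bai (2019). It gives a universal limit when both tails are $o(t^{-4})$ (their Assumption B) and the spiked eigenvectors satisfy a delocalization condition (their Assumption D). The strongest version we know is that of Jiang, Hou, Bai and Li (2025). It keeps both tail conditions, and it requires certain sums of fourth-order products of eigenvector coordinates, multiplied by truncated fourth cumulants, to have finite limits.

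We improve these results in three respects.
\begin{enumerate}
\item Theorem~\ref{main} makes no assumption on the eigenvectors. It also needs no limiting population spectrum and no bound on the other population eigenvalues. It includes cases with stable limits.
\item The tail exponent drops from four to three. For the largest spikes this holds for the denominator sample with no further hypothesis. For eigenvalues selected by location it holds for both samples and all distant spikes, under a local condition met by every Student law with more than three degrees of freedom.
\item Theorem~\ref{iff} shows that the tail conditions are necessary as well as sufficient.
\end{enumerate}
The reduction to an $m\times m$ determinant and the replacement of columns by Gaussian ones follow Jiang and Bai (2021) and Jiang, Hou and Bai (2019). The new difficulty is that the truncated fourth moments, and the number of entries of size $\sqrt p$, may both be almost as large as $\sqrt p$.

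Section~\ref{pre} describes the model. Section~\ref{res} gives the main results, Section~\ref{ex} two examples, and Section~\ref{con} a conclusion. The technical proofs are in the Supplement.

\section{Problem Description and Preliminaries}\label{pre}

Let $X=(x_{ij})$ and $Y=(y_{ij})$ be independent arrays of sizes $p\times n_1$ and $p\times n_2$. Put $\tilde S_1=XX^*/n_1$, $\tilde S_2=YY^*/n_2$ and $S_r=\Sigma_r^{1/2}\tilde S_r\Sigma_r^{1/2}$. Take a singular value decomposition
\[
T=\Sigma_1^{1/2}\Sigma_2^{-1/2}=U\diag(d_1,\dots,d_p)^{1/2}V^*,\qquad d_1\ge\dots\ge d_p .
\]
The eigenvalues $l_1\ge\dots\ge l_p$ of $\bF$ are the min--max values of $w^*T^*\tilde S_1Tw/w^*\tilde S_2w$.

Let $\alpha=\alpha_p>0$ be a population eigenvalue of fixed multiplicity $m$, with ranks $J=\{j_0+1,\dots,j_0+m\}$. Let $U_1,V_1$ consist of the columns of $U,V$ indexed by $J$, and let $u_i,v_i$ be their $i$th rows. Let $U_2,V_2$ consist of the other columns, and put $D_2=\diag(d_i)_{i\notin J}$. With $c_r=p/n_r$, define
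\[
a(t)=1-\frac1{n_1}\sum_{i\notin J}\frac{d_i}{d_i-t},\qquad
b(t)=1+\frac1{n_2}\sum_{i\notin J}\frac{t}{d_i-t},\qquad
\nu(t)=\frac1p\sum_{i\notin J}\frac{td_i}{(d_i-t)^2}.
\]
Unless stated otherwise, an omitted argument means $t=\alpha$. Fix $\delta_0>0$.
\begin{description}
\item[Assumption {[A]}] The entries of $X$ and $Y$ are i.i.d.\ copies of fixed variables $x$ and $y$ with mean $0$ and variance $1$. Either all matrices are real, and we set $q=1$, or $\E x^2=\E y^2=0$, and we set $q=0$.
\item[Assumption {[B]}] $\delta_0\le c_1\le1/\delta_0$ and $\delta_0\le c_2\le1-\delta_0$.
\item[Assumption {[C]}] $|d_i/\alpha-1|\ge\delta_0$ for $i\notin J$, and $ab-\nu(c_1b+c_2a)\ge\delta_0$.
\end{description}
A \emph{model} is a sequence $(n_1,n_2,T,\alpha)$, indexed by $p$, that satisfies [B] and [C] for some $\delta_0$. The spike may tend to $0$ or $\infty$.

We write $\lambda_k$ for the $k$th largest eigenvalue, $c,C$ for positive constants, and $\lesssim$ for inequality up to a constant. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(p^{-A})$ for every $A$.

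\subsection{Phase Transition}
Set
\[
\psi(t)=\frac{ta(t)}{b(t)},\qquad
\kappa=\frac{\alpha\psi'(\alpha)}{\psi(\alpha)}=1-\nu\Big(\frac{c_1}a+\frac{c_2}b\Big),\qquad
\vartheta=\frac1\kappa\Big(\frac{c_1}a+\frac{c_2}b\Big).
\]
Since $b^2\psi'=ab-\nu(c_1b+c_2a)$, Assumption [C] is the uniform version of the usual condition $\psi'(\alpha)>0$ for a distant spike. Moreover $c_1b+c_2a=c_1+c_2-c_1c_2(1-m/p)>0$. Hence $a$, $b$ and $\kappa$ lie between two positive constants. The same holds at all $t$ with $|t/\alpha-1|\le\delta_1$, for some fixed $\delta_1>0$.

\subsection{Tail Conditions}
We use the conditions
\begin{align*}
[{\rm T}_k]&\qquad \lim_{t\to\infty}t^k\,\rP(|x|>t)=0,\\
[{\rm L}]&\qquad \lim_{t\to\infty}\ \sup_{h\ge1}\ t^4\Big|\E\frac{I(t/2<|x|<2t)}{|x|-t-\ii h}\Big|=0 .
\end{align*}
Clearly $[{\rm T}_4]$ implies [L]. The imaginary part at $h=t$ shows that [L] implies $[{\rm T}_3]$.

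We say that $x$ has a \emph{smooth tail} if, for large $t$, $|x|$ has a $C^1$ density $f$ with $|f'(t)|\lesssim f(t)/t$. For smooth tails, [L] is equivalent to $[{\rm T}_3]$. Indeed, $[{\rm T}_3]$ gives $f(t)=o(t^{-4})$. Also $f(s)=f(t)\{1+O(|s-t|/t)\}$ on $[t/2,2t]$, so the expectation in [L] is $O(f(t))$.

\section{Main Results}\label{res}

We first prove an expansion for arbitrary eigenvectors, and then characterize universality. Entries of size $\sqrt p$ do occur under $[{\rm T}_3]$, so we begin by setting them aside.

\subsection{Truncation and Centralization}\label{trunc}
Let $x,y$ satisfy $[{\rm T}_3]$. Put $\chi(x)=\min\{1,(|x|/(\eta\sqrt p)-1)_+\}$, $\pi_1=\E\chi(x)$ and $\pi_2=\E\chi(y)$. For fixed $\eta>0$,
\begin{equation}\label{tail}
\E(p+|x|^2)\chi(x)=o(p^{-1/2}),\qquad\text{and}\qquad p^2\pi_1\to0\ \text{ under }[{\rm T}_4],
\end{equation}
and likewise for $y$. Let $\eta=\eta_p\to0$ so slowly that $\eta\sqrt p\to\infty$ and these relations persist. When [L] is assumed, we also require Lemma~\ref{hilb} to persist.

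Mark each entry as \emph{large}, independently, with probability $\chi$ of its value, and as \emph{small} otherwise. Call a column \emph{dirty} if it contains a large entry. Since $\pi_r=o(p^{-3/2})$, with probability tending to one no column contains two large entries. The number $N_r$ of dirty columns in sample $r$ has mean $O(p^2\pi_r)$.

We condition on the set of dirty columns and on each having exactly one large entry, and we assume $N_r\le Mp^2\pi_r=o(\sqrt p)$. All estimates are uniform under this conditioning. The omitted probability is $O(1/M)+o(1)$, so it suffices to treat fixed $M$. The columns remain independent. A dirty column has the form $\zeta e_i+\bx'$, where $i$ is uniform, $\zeta$ is an independent large entry, $x_i'=0$, and the other coordinates of $\bx'$ are i.i.d.\ small entries.

By \eqref{tail}, a small entry has mean $o(1/p)$ and variance $1+o(p^{-1/2})$. Subtract this mean from the small entries, divide all entries by this standard deviation, and replace the factor $1/n_r$ by $1/(n_r-N_r)$. We call the result the \emph{completed data}. Deleting its dirty columns gives the \emph{clean data}. The change of sample sizes multiplies $\psi,\kappa,\vartheta$ by $1+o(p^{-1/2})$.

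Call a column \emph{regular} if its coordinates are i.i.d.\ and are either standardized small entries or standard Gaussians. Data are regular if their columns are independent and regular. The non-Gaussian regular entries are bounded by $3\eta\sqrt p$. For some $\mu=\mu_p\ge1$, every regular entry $\xi$ satisfies
\begin{equation}\label{reg}
\rP(|\xi|>t)\lesssim t^{-3},\quad \E|\xi|^4\le\mu,\quad \E|\xi|^6\lesssim p\mu,\quad \E\xi^2\to q,\qquad \epsilon:=\mu/p=o(p^{-1/2}).
\end{equation}

\subsection{The Three Moment Theorem and Its Applications}
Let ${\rm dg}$ denote the diagonal part of a matrix. For Hermitian $m\times m$ matrices $\Theta$, real if $q=1$, define
\begin{align*}
\Delta&=\sqrt p\,U_1^*\,{\rm dg}(\tilde S_1-I)\,U_1-\sqrt p\,V_1^*\,{\rm dg}(\tilde S_2-I)\,V_1=:\Delta_x-\Delta_y,\\
\mathcal V(\Theta)&=(1+q)\Big\{\vartheta\tr\Theta^2-c_1\sum_i(U_1\Theta U_1^*)_{ii}^2-c_2\sum_i(V_1\Theta V_1^*)_{ii}^2\Big\}.
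\end{align*}

\begin{theorem}[Three Moment Theorem]\label{main}
Suppose that {\rm[A]--[C]} hold and that $x,y$ satisfy $[{\rm T}_3]$. On an extension of the probability space there are Hermitian $m\times m$ matrices $\Gamma=\Gamma_p$ such that, for all fixed $\Theta,\Lambda$,
\begin{equation}\label{cf}
\E e^{\ii\tr(\Theta\Gamma+\Lambda\Delta)}-e^{-\mathcal V(\Theta)/2}\,\E e^{\ii\tr\Lambda\Delta}\to0,
\end{equation}
and the following statements hold.

{\rm(a)} Suppose that $j_0$ is bounded and $x$ satisfies $[{\rm T}_4]$, or that $p-j_0$ is bounded and $y$ satisfies $[{\rm T}_4]$, or that both $x$ and $y$ satisfy $[{\rm T}_4]$. Then, with $\hat l_k=l_{j_0+k}$,
\begin{equation}\label{exp}
\gamma_k:=\sqrt p\,(\hat l_k/\psi-1)=\kappa\,\lambda_k(\Delta+\Gamma)+o_P(1),\qquad k=1,\dots,m.
\end{equation}

{\rm(b)} Suppose that $x$ and $y$ satisfy {\rm[L]}. There is $L_p\to\infty$ such that, with probability tending to one, exactly $m$ eigenvalues $l$ of $\bF$ satisfy
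\[
\min_k\big|\sqrt p\,(l/\psi-1)-\kappa\lambda_k(\Delta)\big|\le L_p .
\]
These eigenvalues $\hat l_1\ge\dots\ge\hat l_m$ satisfy \eqref{exp}. If $\Delta$ is tight, they are the $m$ eigenvalues nearest to $\psi$.
\end{theorem}

By \eqref{cf}, $\Gamma$ is tight, asymptotically Gaussian and asymptotically independent of $\Delta$. Thus the laws of $x$ and $y$ enter only through $\Delta$, which need not be tight.

\begin{proof}
\emph{Step 1: the eigenequation.} Put $R_1=U_1$, $R_2=V_1$ and
\[
P_1=U_2\Big(\frac{D_2}{D_2+\alpha}\Big)^{1/2},\quad P_2=V_2\Big(\frac{\alpha}{D_2+\alpha}\Big)^{1/2},\quad A_r=(R_r,P_r),\quad K_r=A_r^*\tilde S_rA_r .
\]
Then $\|A_r\|\le1$, $R_r^*P_r=0$ and $TA_2=\sqrt\alpha A_1$. Hence $T^*\tilde S_1T-l\tilde S_2$ is congruent to $zK_1-K_2$ with $z=\alpha/l$. Split off the first $m$ coordinates:
\[
zK_1-K_2=\begin{pmatrix}{\bf A}&\bC^*\\ \bC&\bB\end{pmatrix},\qquad \Phi(z)={\bf A}-\bC^*\bB^{-1}\bC .
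\]
As $t$ ranges over $|t/\alpha-1|\le\delta_1$, the point $z(t)=\alpha/\psi(t)$ ranges over an interval $\mathcal I$ containing a neighbourhood of fixed size of $z_0=b/a$. Define
\[
\phi_0(z(t))=z(t)a(t)-b(t)=b(t)(\alpha/t-1).
\]
Then $\phi_0(z_0)=0$, $z_0\phi_0'(z_0)=b/\kappa$, and $\phi_0''$ is bounded. The next two results are proved in Sections~\ref{SA} and \ref{SB}.

\begin{proposition}\label{gap}
For regular data, w.o.p.\ $\|X\|+\|Y\|\lesssim\sqrt p$ and, for all $z\in\mathcal I$, $\|\bB(z)^{-1}\|\lesssim1$ and $\bB(z)$ has exactly $j_0$ positive eigenvalues.
\end{proposition}

\begin{theorem}[Invariance principle]\label{inv}
For regular data and nonrandom $z=z_0+O(p^{-1/4})$, the matrix $\Gamma(z)=\sqrt p\,b^{-1}\{\Phi(z)-\phi_0(z)I\}-\Delta$ satisfies \eqref{cf}.
\end{theorem}

\emph{Step 2: the clean data.} Take $\Gamma=\Gamma(z_0)$. By Proposition~\ref{gap}, $\Phi''$ is bounded on $\mathcal I$. Theorem~\ref{inv} at $z_0$ and at $z_0+p^{-1/4}$ therefore gives $\Phi'(z_0)=\phi_0'(z_0)I+O_P(p^{-1/4})$. Also $\Delta=O_P(\sqrt\mu)$, and $\sqrt\mu=o(p^{1/4})$. For $l=\psi(1+g/\sqrt p)$, Taylor's formula yields
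\[
\sqrt p\,b^{-1}\Phi(\alpha/l)=\Delta+\Gamma-(g/\kappa)I+o_P(1)
\]
uniformly in $|g|\le C\sqrt\mu$, for every fixed $C$. By Sylvester's law of inertia, the number of eigenvalues above $l$ is $j_0$ plus the number of positive eigenvalues of $\Phi(\alpha/l)$. This proves \eqref{exp} for the clean eigenvalues with ranks in $J$. It also shows that no other clean eigenvalue has $\alpha/l\in\mathcal I$.

If $z-z_0$ is a small positive constant, then $\Phi(z)^{-1}$, and hence $(zK_1-K_2)^{-1}$, is bounded with probability tending to one. Put $K=K_1+K_2$. Since $\|(zK_1-K_2)w\|^2\lesssim w^*Kw$, we get $K\succeq cI$. This bound persists when columns are added.

\emph{Step 3: undoing the normalization.} The numbers $\theta_j=l_j/(l_j+\alpha)$ are the min--max values of $w^*K_1w/w^*Kw$. Undoing the centering changes the data matrices by $o(1)$ in norm. So it changes $(w^*K_rw)^{1/2}$ by $o(p^{-1/2})$ for unit $w$. Undoing the scalings multiplies $K_r$ by $1+o(p^{-1/2})$. As $K\succeq cI$, the $\theta_j$ of the original and completed data differ by $o(p^{-1/2})$, uniformly in $j$.

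By \eqref{tail}, the part $\tilde S_r^{\rm d}$ of the completed matrix that comes from dirty columns satisfies
\begin{equation}\label{dirty}
\|\E\tilde S_r^{\rm d}\|\lesssim p^{-1}N_r(1+\E|\zeta|^2/p)=o(p^{-1/2}).
\end{equation}
So each diagonal entry of $\tilde S_r$ differs between the original and clean data by $o(p^{-1/2})$ in $L^1$. Since $\sum\|u_i\|^2=\sum\|v_i\|^2=m$, the two versions of $\Delta$ differ by $o_P(1)$. This proves \eqref{cf}.

\emph{Step 4: the dirty columns.} A sample satisfying $[{\rm T}_4]$ has no dirty columns, which settles the third case of (a). In the first case, fix $j\in J$ and let $\Pi$ be the orthogonal projection onto the span of the top $j$ eigenvectors of the clean pencil $(K_1,K)$. The min--max principle gives
\[
0\le\theta_j^{\rm clean}-\theta_j^{\rm completed}\lesssim\tr(\Pi A_2^*\tilde S_2^{\rm d}A_2).
\]
Here $\Pi$ has bounded rank and is independent of $\tilde S_2^{\rm d}$, so the right side is $o_P(p^{-1/2})$ by \eqref{dirty}. In the second case, use $1-\theta_j$ and exchange the samples.

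Part (b) follows from the bound $|\lambda_k(\Delta+\Gamma)-\lambda_k(\Delta)|\le\|\Gamma\|=O_P(1)$ and the next proposition, which is proved in Section~\ref{SC}.

\begin{proposition}\label{loc}
Let $x,y$ satisfy {\rm[L]}, and let $L_p\to\infty$ slowly enough. With probability tending to one, exactly $m$ of the completed $\theta_j$ lie within $L_p/\sqrt p$ of the set $\{\theta_j^{\rm clean}:j\in J\}$. In decreasing order, they differ from these $m$ numbers by $o_P(p^{-1/2})$.
\end{proposition}
This completes the proof of Theorem~\ref{main}.
\end{proof}

Let $W_m$ be a GOE matrix if $q=1$ and a GUE matrix if $q=0$, of size $m$ and with off-diagonal variance one.

\begin{corollary}\label{goe}
In the setting of Theorem~\ref{main}{\rm(a)} or {\rm(b)}, suppose that
\[
\sum_i\|u_i\|^4\,\{\E|x|^4I(|x|\le\sqrt p)-2-q\}\to0,
\]
and that the same holds for $(v_i,y)$. It suffices that $\sum_i(\|u_i\|^4+\|v_i\|^4)=O(p^{-1/2})$. Then $\Delta$ is tight and
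\begin{equation}\label{univ}
(\kappa\sqrt\vartheta)^{-1}(\gamma_1,\dots,\gamma_m)\Rightarrow(\lambda_1(W_m),\dots,\lambda_m(W_m)).
\end{equation}
\end{corollary}

\begin{proof}
If $\E|x|^4=2+q$, Lindeberg's theorem gives
\[
\E e^{\ii\tr\Theta\Delta_x}=\exp\Big\{-\tfrac12(1+q)c_1\sum_i(U_1\Theta U_1^*)_{ii}^2\Big\}+o(1).
\]
Otherwise the hypothesis forces $\sum\|u_i\|^4\,\E|x|^4I(|x|\le\sqrt p)\to0$. The entries above $\sqrt p$ contribute $o(1)$ to $\Delta_x$ in $L^1$, so $\Delta_x=o_P(1)$ and the same formula holds. Argue likewise for $y$, and put $\Lambda=\Theta$ in \eqref{cf}.
\end{proof}

\begin{corollary}\label{simple}
Suppose that {\rm[A]--[C]} hold, $m=1$, and $x,y$ satisfy $[{\rm T}_4]$. Put
\begin{align*}
\sigma_p^2=(1+q)\vartheta&+c_1\sum_i|u_i|^4\{\E|x|^4I(|u_ix|\le p^{1/4})-2-q\}\\
&+c_2\sum_i|v_i|^4\{\E|y|^4I(|v_iy|\le p^{1/4})-2-q\}.
\end{align*}
If $\liminf\sigma_p^2>0$, then $\gamma_1/(\kappa\sigma_p)\Rightarrow N(0,1)$. The variance $\sigma_p^2$ may diverge.
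\end{corollary}

\begin{proof}
By $[{\rm T}_4]$, $\sum_{i,j}\rP(|u_ix_{ij}|>hp^{1/4})\to0$ for every $h>0$. Also $\sqrt p\sum_i\E|u_ix|^2I(|u_ix|>p^{1/4})\to0$. So we may truncate and recenter the summands of $\Delta_x$ at $|u_ix_{ij}|\le p^{1/4}$. They are then uniformly bounded, and the first relation shows that their unnormalized Lindeberg sums vanish. The same holds for $\Delta_y$, and the total variance is $\sigma_p^2-\mathcal V(1)+o(1)$. Use \eqref{cf} along subsequences where $\sigma_p$ converges, and the tightness of $\Gamma$ where $\sigma_p\to\infty$.
\end{proof}

\subsection{Necessary and Sufficient Conditions}
Call a model \emph{flat} if $\max_i(\|u_i\|+\|v_i\|)=O(p^{-1/2})$. A flat model satisfies the eigenvector condition of Corollary~\ref{goe} for all laws with finite variance. In such models only the tails can prevent universality.

\begin{theorem}\label{iff}
Let $x,y$ be any variables satisfying {\rm[A]}. In {\rm(i)--(iii)} take $\hat l_k=l_{j_0+k}$. In {\rm(iv)} and {\rm(v)} let the $\hat l_k$ be the $m$ eigenvalues nearest to $\psi$.
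\begin{enumerate}
\item[\rm(i)] The limit \eqref{univ} holds in every flat model with $j_0$ bounded if and only if $x$ satisfies $[{\rm T}_4]$ and $y$ satisfies $[{\rm T}_3]$.
\item[\rm(ii)] It holds in every flat model with $p-j_0$ bounded if and only if $x$ satisfies $[{\rm T}_3]$ and $y$ satisfies $[{\rm T}_4]$.
\item[\rm(iii)] It holds in every flat model if and only if both satisfy $[{\rm T}_4]$.
\item[\rm(iv)] If it holds in every flat model, then both satisfy $[{\rm T}_3]$. The converse is true when both have smooth tails.
\item[\rm(v)] The converse in {\rm(iv)} is false in general, even if $y$ is Gaussian and $\rP(|x|>t)=O(t^{-4}\log t)$.
\end{enumerate}
\end{theorem}

Sufficiency is contained in Corollary~\ref{goe}. The rest is proved in Section~\ref{SD}.

\section{Examples}\label{ex}

\emph{Case I.} Let $c_1=0.2$, $c_2=0.5$ and $\alpha=20$, and let all but finitely many $d_i$ equal $1$. In the limit, $\psi\approx42.667$, $\kappa\approx0.9306$ and $\vartheta\approx1.347$. For real data and delocalized eigenvectors, the variance of $\gamma_1$ is $2\kappa^2\vartheta\approx2.333$. For $\pm1$ entries and coordinate eigenvectors, Corollary~\ref{simple} gives $2\kappa^2(\vartheta-c_1-c_2)\approx1.121$. Jiang, Hou and Bai (2019) report $2.383$ and $1.116$ at $p=200$.

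\emph{Case II.} Let $m=1$ and $j_0=0$. Let $x$ be Gaussian and $y$ a standardized Student variable with $\tau\in(3,4)$ degrees of freedom. Let $V_1$ have $k$ equal nonzero coordinates. Then $\Delta_y/\sqrt p$ is an average of $kn_2$ copies of $y^2-1$, so it has order $(kp)^{2/\tau-1}$. Put $k_*=p^{(4-\tau)/(2\tau-4)}$. By Theorem~\ref{main}(a), \eqref{univ} holds if $k/k_*\to\infty$. If $k/k_*\to0$, then $\kappa^{-1}(kn_2)^{1-2/\tau}(1-l_1/\psi)$ converges to a totally skewed stable law of index $\tau/2$.

\section{Conclusion}\label{con}

The CLT for spiked eigenvalues of a generalized Fisher matrix extends to arbitrary eigenvectors, and its universal form holds under the exact conditions of Theorem~\ref{iff}. Necessity there concerns a whole class of models, and a particular model may allow heavier tails. We have not identified the limit laws when $[{\rm T}_3]$ fails. For tails that are not smooth, we do not claim that [L] is necessary.

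\appendix
\section*{Supplement}

\section{The Spectral Gap and the Gaussian Case}\label{SA}

We quote two results. Let $\mathcal Z=Z_0+\mathcal W$ be a Hermitian $d\times d$ matrix. Here $Z_0$ is nonrandom and $\mathcal W$ is a sum of independent centered Hermitian matrices of norm at most $R$. Put $\cS[Z]=\E\,\mathcal WZ\mathcal W$ and $\sigma^2=\|\cS[I]\|$. Let $v^2$ be the norm of the covariance matrix of the entries of $\mathcal W$.

Write the Gaussian matrix with the same covariance as $\sum M_ig_i$, with $M_i$ Hermitian and $g_i$ i.i.d.\ $N(0,1)$. Let $\ell_i$ be the creation operators on the full Fock space. Thus $\ell_i^*\ell_j=\delta_{ij}$, and each $\ell_i^*$ annihilates the vacuum. Let $\tau$ be the vacuum state. Put $\cL=\sum M_i\otimes\ell_i$ and $\mathcal Z_{\rm free}=Z_0+\cL+\cL^*$. Note that $\cL^*Z\cL=\cS[Z]$.
\begin{description}
\item[(F1)] With probability at least $1-(d+1)e^{-u}$, every eigenvalue of $\mathcal Z$ is within
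\[
C\{(v\sigma)^{1/2}(\log d)^{3/4}+v\sqrt u+R^{1/3}\sigma^{2/3}u^{2/3}+Ru\}
\]
of the spectrum of $\mathcal Z_{\rm free}$. This combines Theorem 2.6 of Brailovskaya and van Handel (2024) with Theorem 2.1 of Bandeira, Boedihardjo and van Handel (2023).
\item[(F2)] If $\mathcal W$ is Gaussian instead, then for $h>0$,
\[
\|\E(\mathcal Z-\ii h)^{-1}-({\rm id}\otimes\tau)(\mathcal Z_{\rm free}-\ii h)^{-1}\|\le Cv^2\sigma^2h^{-5}.
\]
This is Theorem 2.8 of the latter paper.
\end{description}

\subsection{Proof of Proposition~\ref{gap}}
In this subsection $z,a,b,\nu,\kappa$ are evaluated at $t$. Consider
\[
\cH=\mathcal A+\mathcal W=\begin{pmatrix}0&P_1^*X/\sqrt{n_1}&P_2^*Y/\sqrt{n_2}\\ X^*P_1/\sqrt{n_1}&-z^{-1}I&0\\ Y^*P_2/\sqrt{n_2}&0&I\end{pmatrix},
\]
where $\mathcal A$ is the block diagonal part. The Schur complement of the two lower blocks is $\bB$. With $E_r=P_r^*P_r$,
\[
\cS[\diag(Z,\zeta_1I,\zeta_2I)]=\diag\big(\zeta_1E_1+\zeta_2E_2,\ n_1^{-1}\tr(E_1Z)I,\ n_2^{-1}\tr(E_2Z)I\big).
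\]
Put $\bar G=(zaE_1-bE_2)^{-1}$ and $\cM=\diag(\bar G,-zaI,bI)$. Then
\[
\Upsilon_1:=za\bar GE_1=D_2(D_2-t)^{-1},\qquad \Upsilon_2:=b\bar GE_2=t(D_2-t)^{-1}.
\]
Both $\cM$ and $\cM^{-1}$ are bounded. The definitions of $a$ and $b$ say exactly that $\mathcal A=\cM^{-1}+\cS[\cM]$.

Let $\mathcal T[Z]=\cS[\cM Z\cM]$. This map exchanges the upper block and the two scalar lower blocks. On the lower blocks, in the coordinates $(za\zeta_1,b\zeta_2)$, its square acts by the nonnegative matrix $L=(n_r^{-1}\tr\Upsilon_r\Upsilon_{r'})_{r,r'}$. Since $\Upsilon_1-\Upsilon_2=I$,
\[
I-L=\diag(a,b)-\nu\binom{c_1}{c_2}(1,\,1),\qquad\text{so}\qquad (I-L)\binom{c_1/a}{c_2/b}=\kappa\binom{c_1}{c_2}.
\]
Thus $L$ contracts a positive vector by a fixed factor, and $\|(\cM\cL)^k\|^2=\|\mathcal T^k[I]\|\le Ce^{-ck}$.

For $s\in[0,1]$ let $\cH_s=\cM^{-1}+s^2\cS[\cM]+s\mathcal W$. We use a factorization of the kind employed by Lehner (1999):
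\begin{equation}\label{fock}
(\cH_s)_{\rm free}=(1+s\cM\cL)^*\,\cM^{-1}\,(1+s\cM\cL).
\end{equation}
By the Neumann series, these operators have uniformly bounded inverses.

To apply (F1), truncate the entries at $p^{2/5}$ and standardize them. For the resulting data, $\sigma\lesssim1$, $v\lesssim p^{-1/2}$ and $R\lesssim p^{-1/10}$. Take $u=\log^2p$. Applied to the Hermitian dilations, (F1) bounds the data matrices by $C\sqrt p$ w.o.p. Applied on a fine finite net of $(s,t/\alpha)$, it gives $\sup_{s,t}\|\cH_s^{-1}\|\lesssim1$ w.o.p.

The truncation changes the data matrices by $o(\sqrt p)$ in norm. Indeed, the means change by $O(p^{-4/5})$ and the variances by $O(p^{-2/5})$. The probability that some row or column loses $k$ or more entries is $O(p^{1-k/5})$. Otherwise the removed matrix has norm at most $3k\eta\sqrt p$, since w.o.p.\ no Gaussian entry is removed. So the bounds hold for the regular data.

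Finally, $\cH=\cH_1$ has the same inertia as $\cH_0=\cM^{-1}$. Hence $\bB$ has as many positive eigenvalues as $\bar G$, namely $j_0$. \qed

\subsection{Gaussian Data}
Let $\mathcal E$ be the event on which the preceding bounds hold.

\begin{lemma}\label{gauss}
For Gaussian data and $z\in\mathcal I$, $\|\E[\cH^{-1};\mathcal E]-\cM\|\lesssim p^{-3/4}$. If $z-z_0\to0$, then $\sqrt{p/\vartheta}\;b^{-1}\{\Phi(z)-\phi_0(z)I\}\Rightarrow W_m$.
\end{lemma}

\begin{proof}
By \eqref{fock}, $({\rm id}\otimes\tau)\cH_{\rm free}^{-1}=\cM$. Put $h=p^{-1/20}$ and
\[
r(u)=\sum_{k=1}^{15}(-1)^{k-1}\binom{15}k(u-\ii kh)^{-1}.
\]
Then $1/u-r(u)$ is a finite difference of order $15$. It is therefore $O(h^{15})=O(p^{-3/4})$ for real $|u|\ge c$. The error in (F2) is also $O(p^{-3/4})$, which proves the first claim.

Let $\Pi_1,\Pi_2$ project onto the two lower blocks. Put $\Sigma=\Pi_1/n_1+\Pi_2/n_2$ and $\phi(z)=-\tr\Sigma\cH^{-1}$. As a function of the entries, $\tr\Sigma\,r(\cH)$ has Lipschitz constant $O(p^{-1}h^{-2})$. Gaussian concentration gives $\phi=\phi_0+O_P(p^{-3/4})$. As $\phi''$ is bounded on $\mathcal E$, also $\phi'=\phi_0'+o_P(1)$.

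We have $\Phi=-\Xi\Sigma^{1/2}\cH^{-1}\Sigma^{1/2}\Xi^*$ with $\Xi=(0,U_1^*X,V_1^*Y)$. The nonzero blocks of $\Xi$ are standard Gaussian and independent of $\cH$. The middle matrix has norm $O(1/p)$. After diagonalizing it, Lyapunov's theorem reduces the second claim to
\[
p\tr(\Sigma\cH^{-1})^2=b^2\vartheta+o_P(1).
\]
Differentiation gives $\tr\Sigma\cH^{-1}\Pi_1\cH^{-1}=z^2\phi'$. For $\mathcal J=\diag(-I,I,I)$ we have $\mathcal J\cH+\cH\mathcal J=2\mathcal A$, so $\tr\Sigma\cH^{-1}\mathcal A\cH^{-1}=-\phi$. Since $\mathcal A=\Pi_2-\Pi_1/z$,
\[
p\tr(\Sigma\cH^{-1})^2=c_1z^2\phi'+c_2(z\phi'-\phi)=\frac b\kappa\Big(\frac{c_1b}a+c_2\Big)+o_P(1)=b^2\vartheta+o_P(1).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{inv}}\label{SB}

For a regular column $\bx$ and nonrandom $Q,w$, direct expansion gives
\begin{equation}\label{quad}
\E|\bx^*Q\bx-\tr Q|^2\lesssim\mu\|Q\|_F^2,\qquad \E|w^*\bx|^4\lesssim\mu\|w\|^4 .
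\end{equation}

\subsection{One Column}
\begin{lemma}\label{one}
Let $s,Q,H$ be nonrandom, with $|s|\lesssim1/p$, $\|Q\|+\|H\|\lesssim1$ and ${\rm rank}\,H\le m$. Suppose that $\beta=(1+s\bx^*Q\bx)^{-1}$ is $O(1)$ w.o.p. Then $\bar\beta=(1+s\tr Q)^{-1}=O(1)$. After setting $\beta=\bar\beta$ on the exceptional event, the following hold uniformly.
\begin{enumerate}
\item[\rm(i)] $\E\beta\,\bx^*H\bx=\bar\beta\tr H+O(\epsilon)$.
\item[\rm(ii)] The variables $h(\bx)=\sum_{i\ne k}H_{ik}\bar x_ix_k$ are uniformly square integrable.
\item[\rm(iii)] $(\beta-\bar\beta)\bx^*H\bx=\rho_1+\rho_2$, where $\E|\rho_1|\lesssim\epsilon$ and $\E|\rho_2|^2\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=s(\bx^*Q\bx-\tr Q)$, so that $\E|\delta|^2\lesssim\epsilon$. This bounds $\bar\beta$, and $|\beta-\bar\beta|\lesssim|\delta|$. A superscript $(i)$ means that $x_i$ is set to zero. Then $\E|\delta^{(i)}|^2\lesssim\epsilon$ and
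\begin{equation}\label{di}
|\delta-\delta^{(i)}|\lesssim p^{-1}(|x_i|^2+|x_i|\xi_i),
\end{equation}
where $\xi_i=|e_i^*Q\bx^{(i)}|+|\bx^{(i)*}Qe_i|$ is independent of $x_i$, $\E\xi_i^2\lesssim1$ and $\E\xi_i^4\lesssim\mu$.

(i) Outside the exceptional event, $\beta=\bar\beta-\bar\beta^2\delta+O(|\delta|^2)$. The trace norm of $H$ is bounded, so expansion gives $\E\delta\,\bx^*H\bx=O(\epsilon)$. It remains to show $\E|g|^2\lesssim\epsilon$ for $g=\delta\,w^*\bx$ and unit $w$. We have $|\E g|^2\lesssim\epsilon$ and
\[
g-g^{(i)}=\bar w_ix_i\delta+(\delta-\delta^{(i)})w^*\bx^{(i)}.
\]
By \eqref{reg}, \eqref{quad} and \eqref{di}, the two terms have second moments $O(|w_i|^2\epsilon)$ and $O(\mu/p^2)$. The Efron--Stein inequality finishes the proof.

(ii) Centered truncation of the entries at a fixed level $A$ changes $h$ by $O(A^{-1/2})$ in $L^2$. The truncated form has a bounded fourth moment.

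(iii) By (ii), $(\beta-\bar\beta)h\to0$ in $L^2$. By \eqref{di}, the diagonal part is at most a constant times
\[
\sum_i|H_{ii}|\big(p^{-1}|x_i|^4+|x_i|^2|\delta^{(i)}|+p^{-1}|x_i|^3\xi_i\big).
\]
The first sum has mean $O(\epsilon)$. The other two have $L^2$ norms $O(\sqrt{\mu\epsilon})$ and $O(\sqrt\epsilon)$. Both vanish, because $\mu\epsilon=p\epsilon^2\to0$.
\end{proof}

\subsection{Resolvent Estimates}
Number the columns $j=1,\dots,n_1+n_2$. If column $j$ is $\bx$ and belongs to sample $r$, put $P=P_r$. Put $s=z/n_1$ for $r=1$ and $s=-1/n_2$ for $r=2$. A subscript $j$ on a matrix means that this column is omitted, and $\E_j$ integrates over this column only. Omitting a column changes the parameters by $O(1/p)$, so all estimates also apply to the reduced data.

To take expectations we use $G=(\bB-\ii p^{-2})^{-1}$. It has norm at most $p^2$ and equals $\bB^{-1}+O(p^{-2})$ w.o.p. Exceptional events therefore contribute negligibly, and we suppress them. With $Q=PG_jP^*$ and $W=R_r-PG_j\bC_j$, the Sherman--Morrison formula gives
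\begin{equation}\label{sm}
G-G_j=-s\beta\,G_jP^*\bx\bx^*PG_j,\qquad G\bC-G_j\bC_j=s\beta\,G_jP^*\bx\bx^*W .
\end{equation}
Also $\beta=1-s\bx^*PGP^*\bx=O(1)$ w.o.p. Hence Lemma~\ref{one} applies conditionally on the other columns, outside a negligible event.

\begin{lemma}\label{iso}
Let $\|e\|\le1$, $r'\in\{1,2\}$ and $z\in\mathcal I$. Both $\xi=P_{r'}G\bC e$ and $\xi=P_{r'}(G-\bar G)e$ satisfy
\[
\max_i\E|\xi_i|^2+\sum_i\E|\xi_i|^4\lesssim\epsilon .
\]
\end{lemma}

\begin{proof}
By \eqref{sm}, omitting column $j$ changes $\xi$ by $d^j=s\beta(Z\bx)(\bx^*w)$, where $Z$ and $w$ are bounded and independent of $\bx$. Put $\varpi_i=\sum_k|Z_{ik}w_k|^2$, so that $\sum_i\varpi_i\lesssim1$. Using $\|\bx\|^2\lesssim p$ for the second bound, we get
\[
\E_j|d_i^j|^2\lesssim p^{-2}(1+\mu\varpi_i),\qquad \sum_i\E_j|d_i^j|^4\lesssim p^{-2}\mu .
\]
The martingale decomposition over the columns gives ${\rm Var}\,\xi_i\lesssim\epsilon$. The Burkholder--Rosenthal inequality gives
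\[
\sum_i\E|\xi_i-\E\xi_i|^4\lesssim p\sum_{i,j}\E(\E_j|d_i^j|^2)^2+\sum_{i,j}\E|d_i^j|^4\lesssim p^{-1}+\epsilon^2+\epsilon .
\]

It remains to show $\|\E\xi\|^2\lesssim\epsilon$. Let $f$ be a unit vector. We have $f^*G\bC e=\sum_js\beta\,\bx^*H\bx$, where in the $j$th term $H=R_ref^*G_jP^*$. This matrix has trace zero, so Lemma~\ref{one}(i) gives $\|\E G\bC e\|\lesssim\epsilon$. By the same lemma and \eqref{sm}, $\E_jf^*(G-G_j)e$ is the same for all regular laws of $\bx$, up to $O(\epsilon/p)$. Replacing every column by a Gaussian one and using Lemma~\ref{gauss}, we get $\|\E G-\bar G\|\lesssim\epsilon+p^{-3/4}$.
\end{proof}

\subsection{Replacement}
We now use exact inverses in $Q$ and $W$. Then $\Phi=\Phi_j+s\beta W^*\bx\bx^*W$. Put $H=W\Theta W^*$, $H^0=R_r\Theta R_r^*$ and $\varsigma=ps/b$. Put $\varsigma_0=c_1$ for $r=1$ and $\varsigma_0=-c_2$ for $r=2$. Up to a term that does not involve $\bx$, $\tr\Theta\Gamma(z)$ equals $Z(\bx)/\sqrt p$, where
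\[
Z(\bx)=\varsigma\bar\beta h(\bx)+\varsigma(\beta-\bar\beta)\bx^*H\bx+\sum_i(\varsigma\bar\beta H_{ii}-\varsigma_0H_{ii}^0)(|x_i|^2-1).
\]
Note that $1+s\tr P\bar GP^*$ equals $1/a(t)$ for $r=1$ and $1/b(t)$ for $r=2$. So Lemma~\ref{iso} gives
\[
\E|\varsigma\bar\beta-\varsigma_0|^2\lesssim p^{-1/2},\qquad \E\sum_i|H_{ii}-H_{ii}^0|^2\lesssim\epsilon .
\]
The last sum in $Z$ thus has second moment $O(\mu/\sqrt p)=o(1)$. Write $h_0=\varsigma\bar\beta h$. By Lemma~\ref{one}, $Z=h_0+\rho_1+\rho_2$ with real $\rho_1,\rho_2$ such that
\[
\E_j|\rho_1|+|\E_j\rho_2|\lesssim\epsilon,\qquad \E\rho_2^2\to0 .
\]
The function $F(u)=e^{\ii u}-1-\ii u$ satisfies $|F(u+u')-F(u)|\le|u'|(|u|+|u'|)$. Together with Lemma~\ref{one}(ii), this gives
\begin{equation}\label{tay}
e^{\ii Z/\sqrt p}=1+\ii(h_0+\rho_2)/\sqrt p-h_0^2/(2p)+o(1/p)\quad\text{in }L^1 .
\end{equation}
Moreover, $\E_jh_0^2$ is the same for all regular laws, up to $o(1)$.

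Column $j$ contributes $\sum_ib_i(|x_i|^2-1)$ to $\tr\Lambda\Delta$, with nonrandom $b_i$ satisfying $\sum b_i^2\lesssim1/p$. Put
\[
\mathsf e_j=\exp\Big\{\ii\sum_ib_i(|x_i|^2-1)\Big\},\qquad \varphi_j=\E\mathsf e_j,\qquad \omega_j^2=\E|\mathsf e_j-\varphi_j|^2=1-|\varphi_j|^2\lesssim\epsilon .
\]
Since $\mathsf e_j$ factors over the coordinates, $|\E_jh_0\mathsf e_j|\lesssim\mu\sum_{i,k}|H_{ik}b_ib_k|\lesssim\epsilon$. Uniform integrability gives $\E_jh_0^2|\mathsf e_j-\varphi_j|\to0$. Cauchy--Schwarz gives $\E|\rho_2(\mathsf e_j-\varphi_j)|=o(1)\omega_j$. Hence, for a Gaussian column ${\bf g}$, \eqref{tay} yields
\[
\E\big|\E_j[\mathsf e_je^{\ii Z(\bx)/\sqrt p}]-\varphi_j\E_je^{\ii Z({\bf g})/\sqrt p}\big|\le o(1/p)+o(p^{-1/2})\,\omega_j ,
\]
uniformly in $j$ and in the laws of the other columns.

Let $\Gamma^j$ be $\Gamma(z)$ with the first $j$ columns replaced by Gaussian ones. Put
\[
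I_j=\prod_{k\le j}\varphi_k\cdot\E\Big[e^{\ii\tr\Theta\Gamma^j}\prod_{k>j}\mathsf e_k\Big].
\]
Then $|I_j-I_{j-1}|\le o(1/p)+o(p^{-1/2})\,\omega_j\prod_{k<j}|\varphi_k|$. The sum $\sum_j\omega_j^2\prod_{k<j}|\varphi_k|^2$ telescopes and is at most one. By Cauchy--Schwarz, $I_0-I_{n_1+n_2}\to0$. That is,
\[
\E e^{\ii\tr(\Theta\Gamma+\Lambda\Delta)}=\E e^{\ii\tr\Theta\Gamma^{\rm Gauss}}\ \E e^{\ii\tr\Lambda\Delta}+o(1).
\]
Finally, apply this identity to Gaussian data with $\Lambda=\Theta$. Lemma~\ref{gauss} evaluates the left side, and the classical CLT evaluates the last factor. We obtain $\E e^{\ii\tr\Theta\Gamma^{\rm Gauss}}=e^{-\mathcal V(\Theta)/2}+o(1)$. \qed

\section{Proof of Proposition~\ref{loc}}\label{SC}

\begin{lemma}\label{hilb}
Under {\rm[L]}, for fixed $\eta,c>0$ and $k\in\{0,1\}$,
\[
p^2\,\E\frac{(|x|^2/p)^k\chi(x)}{1+g|x|^2/p}=o(\sqrt p)
\]
uniformly over $g=0$ and all complex $g$ with $|\arg g|\le\pi-c/\sqrt p$.
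\end{lemma}

\begin{proof}
The case $g=0$ follows from \eqref{tail}. By conjugation we may write $g=-e^{-2\ii\varphi}p/t^2$ with $c/(2\sqrt p)\le\varphi\le\pi/2$. Put $u=|x|/t$. Outside $1/2<u<2$ the denominator has modulus at least $3/4$, and \eqref{tail} applies.

The remaining part vanishes unless $t>\eta\sqrt p/2$. Its integrand is $(t^2/p)^kF(u)/(u-e^{\ii\varphi})$, where $F$ is bounded and Lipschitz on $[1/2,2]$ with absolute constants. So the integrand equals
\[
(t^2/p)^k\Big\{\frac{tF(1)}{|x|-t-\ii h}+O(1)\Big\},\qquad h=t\varphi\ge c\eta/4 .
\]
The supremum in [L] extends to $h\ge c\eta/4$. Indeed, $|(s-\ii h)^{-1}-(s-\ii)^{-1}|\le h^{-1}\Im(s-\ii)^{-1}$ for real $s$ and $0<h\le1$. The contribution is therefore $p^2(t^2/p)^k\,o(t^{-3})=o(\sqrt p)$.
\end{proof}

\emph{Reduction.} Condition on the clean data, in an event of probability tending to one on which the conclusions of Step 2 hold. Fix $j\in J$ and $w$ with $\Im w>0$, and put $\theta=\theta_j^{\rm clean}+w/\sqrt p$. Add the $N=N_1+N_2$ dirty columns one at a time. Let $\mathfrak m_n=\sum_k(\theta_k-\theta)^{-1}$ after $n$ additions. We shall prove
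\begin{equation}\label{st}
\mathfrak m_N-\mathfrak m_0=o_P(\sqrt p).
\end{equation}

This suffices. Let $\Xi_n$ be the counting measure of the points $\sqrt p(\theta_k-\theta_j^{\rm clean})$. Step 2 gives $\int(1+s^2)^{-1}{\rm d}\Xi_0\lesssim1$. The functions $(1+s^2)\Im(s-w)^{-1}$ span a dense subspace of $C(\mathbb R\cup\{\infty\})$. So \eqref{st} implies that $\int F\,{\rm d}(\Xi_N-\Xi_0)\to0$ in probability for every continuous $F$ with compact support. Both are counting measures, and $\Xi_0$ has only $m$ atoms within $c\sqrt p$ of the origin. Hence their atoms in every fixed window match up to $o_P(1)$, with multiplicity. A diagonal argument gives $L_p$.

\emph{One addition.} Stop as soon as $|\mathfrak m_n-\mathfrak m_0|>\sqrt p$. Before that time, $\sum_k|\theta_k-\theta|^{-2}=\Im\mathfrak m_n/\Im\theta\lesssim p$. Suppose that the next column $\bx=\zeta e_i+\bx'$ belongs to sample $r$, and put $Q=A_r(K_1-\theta K)^{-1}A_r^*$. Below, $n_r$ denotes the clean sample size and a dot denotes $\partial/\partial\theta$. Since $K\succeq cI$, diagonalizing $K^{-1/2}K_1K^{-1/2}$ shows that $\Im Q\succeq0$ and
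\begin{equation}\label{frob}
\|Q\|_F^2+\|\dot Q\|_F+\tr\Im Q/\Im\theta\lesssim p .
\end{equation}
Put $\iota_1=1$, $\iota_2=0$ and $f(\bx)=(\iota_r-\theta)^{-1}+\bx^*Q\bx/n_r$. The addition multiplies $\det(K_1-\theta K)$ by $(\iota_r-\theta)f$, so
\[
\mathfrak m_{n+1}-\mathfrak m_n=-\dot f/f+O(1).
\]
As a function of $\theta$, $f$ is the Stieltjes transform of a positive measure. Hence $|\dot f|\le\Im f/\Im\theta$ and $|\dot f/f|\lesssim\sqrt p$.

Let $\mathsf n$ be $p^2\pi_r$ times the law of $\zeta$, and let $\E$ average over $i$ and $\bx'$. Recall that $N_r\le Mp^2\pi_r$. By Doob's inequality for the stopped process, \eqref{st} follows from
\begin{equation}\label{two}
\E\int\dot f/f\dn=o(\sqrt p),\qquad \E\int|\dot f/f|^2\dn=o(p).
\end{equation}

Put $f_0=f(\bx')$, $\omega=|\zeta|^2/n_r$ and $\tilde f=f_0+\omega Q_{ii}$. With $z=(1-\theta)/\theta=z_0+o(1)$, the matrix $(K_1-\theta K)^{-1}$ differs from $0\oplus\theta^{-1}\bB^{\rm clean}(z)^{-1}$ by a matrix of rank at most $m+N$ and Frobenius norm $O(\sqrt p)$. This difference has trace norm $o(p)$. By Lemma~\ref{iso}, we may thus assume that the mean of $f_0$ given $i$ is $f_*+o(1)$. Here, with $\theta_0=a/(a+b)$,
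\[
f_*=\frac1{(1-\theta_0)a}\quad(r=1),\qquad f_*=-\frac1{\theta_0b}\quad(r=2).
\]
For a small $c>0$ let $\Omega=\{u:|\Re u-f_*|\le c,\ c/\sqrt p\le\Im u\le c\}$. The bound $\Im f_0\ge c/\sqrt p$ always holds, so \eqref{quad} and \eqref{frob} give $\rP(f_0\notin\Omega)\lesssim\epsilon$. As $\mathsf n$ has mass $o(\sqrt p)$, this event is negligible in \eqref{two}. We restrict to $f_0\in\Omega$.

By Lemma~\ref{hilb}, there is $\varrho=o(\sqrt p)$ such that, for all $u\in\Omega$ and $k\in\{0,1\}$,
\begin{equation}\label{star}
\Big|\int\frac{\omega^k\dn}{u+\omega Q_{ii}}\Big|\le\varrho,\qquad\text{and hence}\qquad \int\frac{(1+\omega)\,\Im(u+\omega Q_{ii})}{|u+\omega Q_{ii}|^2}\dn\le2\varrho .
\end{equation}

\emph{The second moment.} Let $\Psi=(\Im f_0+\Im Q_{ii})/\Im\theta$ and $\xi=|e_i^*Q\bx'|+|\bx'^*Qe_i|$. By \eqref{frob}, $\E\Psi+\E\xi^2\lesssim1$. We also have
\[
|\dot f|\le2\Im\tilde f/\Im\theta\le2(1+\omega)\Psi,\qquad |f-\tilde f|^2\lesssim\omega\xi^2/p,\qquad \Im\tilde f\ge c/\sqrt p .
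\]
So \eqref{star} gives
\[
\E\int|\dot f/\tilde f|^2\dn\lesssim\sqrt p\,\varrho=o(p),\qquad \E\int|1-f/\tilde f|^2\dn\lesssim\varrho/\sqrt p=o(1).
\]
The identity $\dot f/f=\dot f/\tilde f+(\dot f/f)(1-f/\tilde f)$ now proves the second part of \eqref{two}. By Cauchy--Schwarz, it also lets us replace $\dot f/f$ by $\dot f/\tilde f$ in the first part.

\emph{The mean.} Write
\[
\dot f=\dot f_0+\omega\dot Q_{ii}+(\bar\zeta e_i^*\dot Q\bx'+\zeta\bx'^*\dot Qe_i)/n_r .
\]
By \eqref{star}, the first two terms contribute at most $\varrho\,\E\Psi$. The last two are treated alike. Put
\[
F(u)=n_r^{-1/2}\int\frac{\bar\zeta\dn}{u+\omega Q_{ii}} .
\]
The average over $i$ of $\|\dot Q^*e_i\|/\sqrt{n_r}$ is bounded by \eqref{frob}. It therefore suffices to prove, for fixed $i$ and unit $e$,
\begin{equation}\label{cross}
|\E[e^*\bx'F(f_0);\,f_0\in\Omega]|\lesssim\varrho .
\end{equation}

By \eqref{star}, $|F'(u)|\le2\varrho/\Im u$ on $\Omega$. Join $u$ to $u'$ by a path that goes up to height $\min\{c,\max(\Im u,\Im u',|u-u'|)\}$, across, and down. This gives
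\[
|F(u)-F(u')|\lesssim\varrho\log(2+\sqrt p\,|u-u'|).
\]
Enlarging $\varrho$ if necessary, $|F|\lesssim\varrho$ on the top side of $\Omega$, so $|F|\lesssim\varrho\log p$ on $\Omega$. Extend $F$ to $\mathbb C$ by nearest-point projection onto $\Omega$. Dropping the restriction $f_0\in\Omega$ in \eqref{cross} then costs $O(\varrho\sqrt\epsilon\log p)=o(\varrho)$.

Let $\mathcal F_{-1}=\sigma(\bx')$. For $\ell\ge0$ let $\mathcal F_\ell$ be generated by the variables $x_k'I(|x_k'|>2^\ell)$. These $\sigma$-fields decrease and are eventually trivial. Hence
\[
e^*\bx'=\sum_{\ell\ge0}D_\ell,\qquad D_\ell=\E[e^*\bx'\mid\mathcal F_{\ell-1}]-\E[e^*\bx'\mid\mathcal F_\ell].
\]
The tail bound in \eqref{reg} gives $\E|D_\ell|^2\lesssim2^{-\ell}$ and $\E|x_k'|^4I(|x_k'|\le2^\ell)\lesssim2^\ell$. The off-diagonal part of $f_0$ has variance $O(1/p)$. So $f^\ell=\E[f_0\mid\mathcal F_\ell]$ satisfies $p\,\E|f_0-f^\ell|^2\lesssim2^\ell$. Using $\log(2+s)\lesssim(1+s)^{1/2}$, we obtain
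\[
|\E D_\ell F(f_0)|=|\E D_\ell\{F(f_0)-F(f^\ell)\}|\lesssim\varrho\,2^{-\ell/2}\,2^{\ell/4}.
\]
Summing over $\ell$ proves \eqref{cross}. \qed

\section{Proof of Theorem~\ref{iff}}\label{SD}

We use the flat models with $n_1=n_2=n$, $T=I+(\sqrt\alpha-1)vv^*$ and $v\in\{\pm p^{-1/2}\}^p$. Exchanging the samples inverts $\alpha$, $\psi$ and the sample eigenvalues. So for the necessity in (i)--(iv) it is enough to prove two facts about a largest spike. The limit \eqref{univ} for $l_1$ forces $[{\rm T}_4]$ on $x$. The limit \eqref{univ}, under either selection rule, forces $[{\rm T}_3]$ on $y$.

\subsection{The Numerator}
This is the familiar largest-entry argument of Bai, Silverstein and Yin (1988). Take $n=2p$ and $\alpha=10$, for which [C] holds. Let $i$ be the row containing the entry of $X$ of largest modulus, and put $w=T^{-1}e_i$. Given $X$, Markov's inequality gives $w^*\tilde S_2w\le2$ with probability at least $1/2$. Hence
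\[
\rP(l_1>2\psi)\ge\tfrac12\,\rP(\max|x_{ij}|^2>4\psi n).
\]
The left side vanishes by \eqref{univ}. So $p^2\rP(|x|^2>Cp)\to0$, which is $[{\rm T}_4]$.

\subsection{The Denominator}
Take $n=Ap$ with a large integer $A\ge4$. The event $\mathcal E=\{\tilde S_2\succeq cI\}$ has probability at least $1-e^{-cn}$, by the small-ball argument of Koltchinskii and Mendelson (2015), which we recall. For a column ${\bf y}$, truncation shows that $|w^*{\bf y}|^2$ is uniformly integrable over unit $w$. As $\E(\Re w^*{\bf y})^2\ge1/2$, we get $\rP(|\Re w^*{\bf y}|>c')\ge c'$. These events form a class of VC dimension $O(p)$. For large $A$, their empirical frequencies therefore all exceed $c'/2$, outside an exponentially small event.

Put $f(s)=1/\max(s,c)$ and
\[
\zeta_1=v^*\tilde S_1v,\qquad \zeta_2=\frac{n-p+1}n\,v^*f(\tilde S_2)v .
\]
For fixed $p$ and $\alpha\to\infty$, on $\mathcal E$ we have $l_1/\psi\to\zeta_1\zeta_2$ and $l_2/\psi\to0$. Let $\alpha_p$ grow so fast that both errors are $o_P(p^{-1/2})$, uniformly in $v$. Under either selection rule, \eqref{univ} then says that $\sqrt p(\zeta_1\zeta_2-1)$ has a centered normal limit. This holds along every sequence of sign vectors. So it also holds when $v$ is uniformly random and independent of the data, as we now assume.

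Given $Y$, $\zeta_2$ has variance $O(1/p)$. Changing one column changes $\tr f(\tilde S_2)$ by $O(1)$, by interlacing. So the Efron--Stein inequality gives ${\rm Var}\,\zeta_2\lesssim1/p$.

Next we bound $\E\zeta_2$ from below. Let ${\bf r}$ be the first row of $Y$. Let $\Pi$ be an orthogonal projection of rank $n-p+1$ that annihilates the other rows and depends only on them. Then $\xi=\|{\bf r}\Pi\|^2/(n-p+1)$ has mean one, and exchangeability of the rows gives $\E\zeta_2\ge\E[1/\xi;\mathcal E]$.

At least $n/2$ indices $k$ have $\Pi_{kk}\ge1/2$. For such $k$, suppose that $|r_k|>6\sqrt n$ and $\sum_{k'\ne k}|r_{k'}|^2\le2n$. Then $\xi\ge2$. These events are disjoint, and each has probability at least $\frac12\rP(|y|>6\sqrt n)$. Since $1/\xi\ge2-\xi+\frac12I(\xi\ge2)$, we obtain
\begin{equation}\label{bias}
\E\zeta_2\ge1+\tfrac n8\,\rP(|y|>6\sqrt n)-3e^{-cn}.
\end{equation}

It remains to rule out cancellation by $\zeta_1$. The facts above show that $\sqrt p(\zeta_1-1/\E\zeta_2)$ is tight. Now $\zeta_1$ equals $(pn)^{-1}\sum|x_{ij}|^2$ plus a centered term of variance $O(1/p)$. Symmetrization and L\'evy's inequality give $\rP(|x|^2>Cp^{3/2})\lesssim p^{-2}$. That is, $\rP(|x|^2>s)\lesssim s^{-4/3}$.

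Split each $|x_{ij}|^2$ at $p^{3/2}$. Use the variance for the lower parts and the von Bahr--Esseen inequality for the upper parts. This shows that the centered variable $\sqrt p(\zeta_1-1)$ is bounded in $L^{5/4}$. Consequently $\E\zeta_2=1+O(p^{-1/2})$, and
\[
\sqrt p(\zeta_1\zeta_2-1)=\sqrt p(\zeta_1-1)+\sqrt p(\zeta_2-1)+o_P(1).
\]
The two main terms are uniformly integrable and the limit is centered. So $\sqrt p(\E\zeta_2-1)\to0$. By \eqref{bias}, $y$ satisfies $[{\rm T}_3]$.

\subsection{The Counterexample}
Choose integers $p_k$ with $p_1$ large and $p_{k+1}\ge\exp\exp p_k$. Let $x$ be real and symmetric with $\rP(x^2=18p_k)=p_k^{-2}\log p_k$. Place the remaining mass at two points so that $\E x^2=1$. Then $\rP(|x|>t)=O(t^{-4}\log t)$.

Let $y$ be Gaussian. Take $p=p_k$, $n=2p$ and $\alpha=10+\rho$, where $\rho=(\log p)^{7/8}/\sqrt p$. In Section~\ref{trunc}, with probability tending to one there are $N\sim2\log p$ dirty columns, all in $X$ and all with $\zeta^2/n=9+o(p^{-1/2})$. We condition on this. We may also take $\mu=O(\log N)$.

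Let $Z=(Z_1,\dots,Z_N)$ consist of the dirty columns divided by $\sqrt{n-N}$. Let $Q=P_1\bB^{-1}P_1^*$ and $W=v-P_1\bB^{-1}\bC$ refer to the clean data. By the Woodbury formula, the completed pencil has determinant
\begin{equation}\label{wood}
z^N\det\bB\cdot\det\mathcal K\cdot(\Phi+W^*Z\mathcal K^{-1}Z^*W),\qquad \mathcal K=z^{-1}I+Z^*QZ .
\end{equation}
At $z_0$ we have $P_1\bar GP_1^*=\bar q(I-vv^*)$ with $\bar q=-1/(b(\alpha-1))$. By Lemma~\ref{iso} and \eqref{quad}, the diagonal entries of $\mathcal K$ are uniformly
\[
b^{-1}\{1-9/(\alpha-1)\}+O_P(\sqrt{N\mu/p})=\{1+o_P(1)\}\,\rho/(9b).
\]

With probability tending to one, the large entries lie in distinct rows $i_j$. The off-diagonal part $\mathcal O$ of $\mathcal K$ then has entries
\[
o_{jj'}=Z_j^*QZ_{j'}-\bar q\,\zeta_j\zeta_{j'}I(i_j=i_{j'})/(n-N).
\]
Given the clean data, this is a bounded bilinear form in the independent vectors $(\zeta_je_{i_j},\bx_j')/\sqrt{n-N}$, whose second-moment matrices have norm $O(1/p)$. So each term of $\tr\mathcal O^4$ with four distinct indices has mean $O(p^{-3})$. Lemma~\ref{iso} and \eqref{quad} give $\E o_{jj'}^4\lesssim\mu/p^2$. Hence $\|\mathcal O\|^4=O_P(N^3\mu/p^2)=o_P(\rho^4)$.

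The variables $Z_j^*W$ are conditionally i.i.d. Their second moment is at least $c/p$, because $\|W\|\ge1$. Their fourth moment is $O_P(\mu/p^2)$ by Lemma~\ref{iso}. Chebyshev's inequality gives $\|Z^*W\|^2\ge cN/p$ with probability tending to one.

The diagonal of $Z^*Z$ is $O_P(1)$, and its off-diagonal part has Frobenius norm $O_P(N/\sqrt p)$. So $\|Z\|=O_P(1)$. The estimates for $\mathcal K$ and $Z^*W$ therefore hold uniformly for $|z-z_0|\le L/\sqrt p$, for each fixed $L$. In this range $\mathcal K$ is positive definite, $\sqrt p\,\Phi=O_P(1)$, and
\[
\sqrt p\,W^*Z\mathcal K^{-1}Z^*W\ge cN/(\rho\sqrt p)\to\infty .
\]
So \eqref{wood} has no zero there. Thus $\sqrt p\min_j|l_j/\psi-1|\to\infty$ in probability along $p_k$, and \eqref{univ} fails. \qed

\section*{References}
\begingroup\small\parindent0pt\parskip2pt
Bai, Z.D., Silverstein, J.W. and Yin, Y.Q. (1988). A note on the largest eigenvalue of a large dimensional sample covariance matrix. \emph{J. Multivariate Anal.} 26.

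Bai, Z.D. and Yao, J. (2008). Central limit theorems for eigenvalues in a spiked population model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 44, 447--474.

Bandeira, A.S., Boedihardjo, M.T. and van Handel, R. (2023). Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234. arXiv:2108.06312.

Bao, Z., Lee, J. and Xu, X. (2023). Phase transition for the smallest eigenvalue of covariance matrices. arXiv:2308.09581.

Brailovskaya, T. and van Handel, R. (2024). Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34. arXiv:2201.05142.

Capitaine, M., Donati-Martin, C. and F\'eral, D. (2009). The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations. \emph{Ann. Probab.} 37.

Ding, X. and Yang, F. (2018). A necessary and sufficient condition for edge universality at the largest singular values of covariance matrices. \emph{Ann. Appl. Probab.} 28.

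Jiang, D. and Bai, Z.D. (2021). Generalized four moment theorem and an application to CLT for spiked eigenvalues of high-dimensional covariance matrices. \emph{Bernoulli} 27, 274--294.

Jiang, D., Hou, Z. and Bai, Z.D. (2019). Generalized four moment theorem with an application to the CLT for the spiked eigenvalues of high-dimensional general Fisher-matrices. arXiv:1904.09236.

Jiang, D., Hou, Z., Bai, Z.D. and Li, R. (2025). Invariance principle and CLT for the spiked eigenvalues of large-dimensional Fisher matrices and applications. \emph{Statist. Sinica} 35, 2325--2357. arXiv:2203.14248.

Jiang, D., Hu, J. and Hou, Z. (2019). The limits of the sample spiked eigenvalues for a high-dimensional generalized Fisher matrix and its applications. arXiv:1912.02819.

Johnstone, I.M. (2001). On the distribution of the largest eigenvalue in principal components analysis. \emph{Ann. Statist.} 29, 295--327.

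Knowles, A. and Yin, J. (2014). The outliers of a deformed Wigner matrix. \emph{Ann. Probab.} 42.

Koltchinskii, V. and Mendelson, S. (2015). Bounding the smallest singular value of a random matrix without concentration. \emph{Int. Math. Res. Not.}

Lehner, F. (1999). Computing norms of free operators with matrix coefficients. \emph{Amer. J. Math.} 121.

Li, Y., Pan, G., Xie, J. and Zhou, W. (2024). Necessary and sufficient condition for CLT of linear spectral statistics of sample correlation matrices. arXiv:2409.12536.

Tikhomirov, K. (2015). The limit of the smallest singular value of random matrices with i.i.d.\ entries. \emph{Adv. Math.} 284.

Wang, Q. and Yao, J. (2017). Extreme eigenvalues of large-dimensional spiked Fisher matrices with application. \emph{Ann. Statist.} 45.

Wang, Z. and Qin, B. (2026). Local laws and outlier eigenvalues for spiked separable covariance matrices. arXiv:2608.29872.

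Xie, J., Zeng, Y. and Zhu, L. (2020). Limiting laws for extreme eigenvalues of large-dimensional spiked Fisher matrices with a divergent number of spikes. arXiv:2009.10285.
\par\endgroup

\end{document}
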